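\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,slashed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\del}{\partial}
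\newcommand{\delbar}{\overline{\partial}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title{Counting multi-monopoles on mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson has constructed multi-monopoles on a mapping torus with small fibres from the fixed points of the monodromy of a family of multi-vortex moduli spaces. He conjectured that for generic parameters there are no other solutions, and that signs agree with fixed point indices. We prove this conjecture for every mapping torus and any number of spinors. We also remove the genericity assumption: whenever the multi-vortex moduli spaces of the given degree are compact, so is the multi-monopole moduli space, and its signed count is a Lefschetz number. The main ingredient is a bound on the curvature that can concentrate along the zeros of a translation-invariant Fueter section. As an application, we find all the counts that arise in this way in degree zero on torus bundles.
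\end{abstract}

\maketitle

\section{Introduction}

This article describes the full moduli space of multi-monopoles on a mapping torus
$$Y=\Sigma_f=\R\times\Sigma/\sim,\qquad (t+1,z)\sim(t,f(z)),$$
whose fibres are sufficiently small. Here $\Sigma$ is a closed connected surface with an area form $\omega$, and $f$ preserves $\omega$. We first recall the problem and the earlier work on it, and then state the results.

\subsection{Background}

The multi-monopole equations \cite{BW96,HW15} are the Seiberg--Witten equations with the spinor twisted by a rank $N$ bundle $E$ carrying a fixed connection $B$. For $N\geq2$ there is no a priori bound on the spinor. Haydys and Walpuski showed that unbounded sequences of solutions converge, after rescaling, to Fueter sections \cite{HW15}. The signed count of solutions, defined by Doan \cite{Doa19}, therefore depends on a chamber in the space of parameters. Its jumps are tied to $\Z_2$-harmonic spinors \cite{DW21,Par24}. The count has been computed for product parameters on $S^1\times\Sigma$ \cite{Doa19,Tha25}.

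For $N=1$, Salamon proposed to identify the monopoles on $\Sigma_f$ with the fixed points of a symplectomorphism of the vortex moduli space, by shrinking the fibres \cite{Sal99}. Wilson proved one half of this correspondence for every $N$: for generic parameters, the fixed points inject into the multi-monopole moduli space \cite[Theorem 1.1]{Wil26a}. The other half, that the map is onto and respects signs, is proposed in \cite[Remark 1.3]{Wil26a} and stated for $S^1\times\Sigma$ and $N=2$ as \cite[Conjecture 2]{Wil26b}. Both papers compute fixed point counts, whose interpretation as counts of multi-monopoles rests on this conjecture.

\subsection{The adiabatic correspondence}

Let $\p=(J,B)$ consist of complex structures $J_t$ on the fibres and a unitary connection $B$ on $E\to Y$. These determine fibre metrics $g_t$, holomorphic bundles $\E_t\to(\Sigma,J_t)$ and the metrics $g_\e=dt^2+2\e^2g_t$. The factor $2$ is only a convenient normalisation.

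\begin{defn}\label{admissible}
The parameter $\p$ is \emph{$d$-admissible} if for no $t$ is there a holomorphic line bundle $\LL$ of degree $d$ with non-zero sections $\alpha\in H^0(\E_t\otimes\LL)$ and $\beta\in H^0(\E_t^*\otimes\LL^{-1}\otimes K)$ such that $\beta\alpha=0$.
\end{defn}

This says exactly that the degree $d$ multi-vortex moduli space of every fibre is compact \cite{Doa19}. Fix also a perturbation $\eta$ with $\bar\tau>d$, in the notation of Section \ref{equations}. The multi-vortex moduli spaces then form a fibre bundle over $S^1$ with a monodromy map $\Upsilon$. Its fixed point set splits into open and closed subsets $\Fix_\s(\Upsilon)$, indexed by the spin$^c$ structures $\s$ of fibre degree $d$. Let $\Lambda_\s(\Upsilon)\in\Z$ be the fixed point index of $\Fix_\s(\Upsilon)$. The sum of these integers is the Lefschetz number of $\Upsilon$.

\begin{theorem}\label{main}
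Let $\p$ be any $d$-admissible parameter. There is $\e_0>0$ such that the following hold for all $\e\in(0,\e_0)$ and all spin$^c$ structures $\s$ of fibre degree $d$.
\begin{enumerate}
\item The moduli space $\M_Y(\s,g_\e,B,\eta)$ is compact.
\item If the points of $\Fix_\s(\Upsilon)$ are non-degenerate, then the moduli space is regular and there is a bijection
$$\Fix_\s(\Upsilon)\longrightarrow\M_Y(\s,g_\e,B,\eta).$$
The sign of each multi-monopole is the index of the corresponding fixed point.
\item In all cases, the signed count of multi-monopoles is $\SW_Y(\s,g_\e,B)=\Lambda_\s(\Upsilon)$.
\end{enumerate}
\end{theorem}

As usual, the signs involve one overall choice, which is made in Section \ref{linearisation}. If $b_1(Y)=1$, the count is the one on the side $\bar\tau>d$ of the wall of reducibles. The bijection agrees with Wilson's map whenever that is defined, so Theorem \ref{main} proves his conjecture. The hypothesis cannot be dropped, since for product parameters $\M_Y$ is the multi-vortex moduli space itself \cite{Doa19}.

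The proof has three parts. The first is Proposition \ref{bound}, a bound on the spinor which is uniform in $\e$. An energy identity shows that an unbounded sequence produces a nilpotent Higgs field $\theta$ of rank one on some $\E_t$. For generic $\p$ this is already a contradiction. An admissible family may carry such Higgs fields, however, as long as they do not factor through a line bundle of degree $d$. An example is the trivial bundle with $d$ large. The degree is lost in the limit because curvature concentrates at the zeros of $\theta$. Theorem \ref{flux} recovers it: a zero of order $k$ absorbs a flux of at most $k/2$. This is the hardest step.

The second part is Proposition \ref{convergence}, which shows that all solutions converge smoothly to solutions of the adiabatic limit equations. The third part, in Section \ref{approx}, obtains existence, uniqueness and signs from a single linear estimate.

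Several ideas come from earlier work. The formal set-up is that of \cite{Sal99,Wil26a}, and the linear theory follows Dostoglou and Salamon \cite{DS94}. Our energy identity perturbs the one behind Doan's dimensional reduction \cite{Doa19}; the functional in it is the Dirac superpotential used by Wang \cite{Wan20}. The closest result to Theorem \ref{flux} that we know is Haydys's construction of multiplicities on the blow-up set \cite{Hay19}. Our proof uses Simon's blow-up methods \cite{Sim93,Sim97}. For related methods in the regularity theory of $\Z_2$-harmonic spinors, see \cite{LPZ26}.

\subsection{Counting multi-monopoles on mapping tori}

Theorem \ref{main} turns the computations of \cite{Wil26a,Wil26b} into exact counts, and so into examples of wall-crossing. For torus bundles there is a complete answer.

\begin{theorem}\label{torus}
Suppose $\Sigma$ has genus one and $N\geq2$. Let $\p$ range over the $0$-admissible parameters on rank $N$ bundles of fibre degree zero. For each $\p$ and all small $\e$, the multi-monopoles with $d=0$ are regular and positive. The functions $\s\mapsto\SW_Y(\s,g_\e,B)$ which occur are exactly the non-negative integer-valued functions whose sum lies in $\{0,1,\dots,N-2,N\}$.
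\end{theorem}

This confirms the prediction in \cite[Remark 1.3]{Wil26a}, except that the sum $N-1$ does not occur.

\section{The multi-monopole equations on mapping tori}

We recall the equations and their formal limit from \cite{Sal99} and \cite[Sections 3--5]{Wil26a}.

\subsection{The equations}\label{equations}

Every spin$^c$ structure on $Y$ is the twist of the canonical one by a Hermitian line bundle $L$, and $d$ is the degree of $L$ on a fibre. Write a connection on $L$ as $A+b\,dt$. A spinor is a pair consisting of a section $\Phi$ of $E\otimes L$ and a fibrewise $(0,1)$-form $\Psi$ with values in $E\otimes L$. A closed perturbation is encoded by a pair $\eta=(\sigma,\tau)$ of a real fibrewise $1$-form and a real function with $\dot\tau+\star d\sigma=0$. The number $\bar\tau=\frac1{2\pi}\int_\Sigma\tau\omega$ is independent of $t$, and we always assume $\bar\tau>d$. After constant rescalings, the multi-monopole equations for $g_\e$ are
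\begin{equation}\label{SW}
\begin{cases}
\star(\dot A-db-i\sigma)-i\im\ip\Psi\Phi=0,\\
i\nabla_t\Phi-\delbar_A^*\Psi=0,\\
\e^{-1}\big(\star F_A-\frac i2|\Phi|^2+i\tau\big)+\frac{i\e}2|\Psi|^2=0,\\
-\e^{-1}\delbar_A\Phi-i\e\nabla_t\Psi=0.
\end{cases}
\end{equation}
The operators $d$, $\star$ and $\delbar_A$ act along the fibres, $\nabla_t$ is unitary, and $B$ is left implicit. Hermitian products are antilinear in the second argument. The third equation gives $\|\Phi\|^2-\e^2\|\Psi\|^2=4\pi(\bar\tau-d)$ on every fibre, so there are no reducible solutions.

In the \emph{stretched variables} $s=t/\e$, $\psi=\e\Psi$ and $U=(\Phi,\psi)$, the system \eqref{SW} is the multi-monopole equation for the metric $ds^2+2g_{\e s}$. This metric has bounded geometry, uniformly in $\e$.

\subsection{Multi-vortices and monodromy}

A \emph{vortex} on the fibre over $t$ is a pair $X=(A,\Phi)$ with $\delbar_A\Phi=0$ and $\star F_A-\frac i2|\Phi|^2+i\tau=0$. The space $\N_t$ of vortices modulo gauge is compact, and it parametrises the pairs $(\LL,\alpha)$ with $\deg\LL=d$ and $\alpha\neq0$ \cite{Doa19}. For any pair $X$, define
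$$D_X(a,\phi)=\big({-d^*a}-i\im\ip\Phi\phi,\ \star da-i\re\ip\Phi\phi,\ -\delbar_A\phi-a^{0,1}\Phi\big).$$
The first component is the Coulomb condition and the others linearise the vortex equations. Put $I(a,\phi)=(\star a,i\phi)$ on the domain and $I(v,c,\chi)=(c,-v,-i\chi)$ on the target. Then $D_XI=-ID_X$. At a vortex,
\begin{equation}\label{DD}
D_XD_X^*=\operatorname{diag}\big(d^*d+|\Phi|^2,\ d^*d+|\Phi|^2,\ T_X\big),\qquad T_X=\delbar_A\delbar_A^*+\tfrac12\ip\cdot\Phi\Phi.
\end{equation}
The kernel of $T_X$ is conjugate to the space of sections $\beta$ with $\beta\alpha=0$.

From now on $\p$ is $d$-admissible. Then $T_X>0$ at every vortex, so $D_X$ is surjective. The spaces $\N_t$ thus form a smooth fibre bundle over $S^1$ with vertical tangent spaces $\HH_X=\ker D_X$. Let $\pi$ be the $L^2$ projection to $\HH_X$. The condition $\pi(\dot A-i\sigma,\dot\Phi)=0$ defines a connection on this bundle, and $\Upsilon$ is its monodromy.

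The gauge group acts freely on vortices, so a section of the bundle lifts to a family of vortices on a line bundle $L\to Y$ which is unique up to isomorphism. Homotopic sections give isomorphic line bundles. The set $\Fix_\s(\Upsilon)$ consists of the fixed points whose parallel sections give the line bundle of $\s$.

An \emph{adiabatic solution} is a configuration $\Xi=(X,b,\Psi)$ which solves the first two equations of \eqref{SW} and for which every $X(t)$ is a vortex. Those two equations read
\begin{equation}\label{adiabatic}
I(\dot A-i\sigma,\dot\Phi)+D_X^*(0,b,\Psi)=0.
\end{equation}
Along a path of vortices, the first component of $D_XI(\dot A-i\sigma,\dot\Phi)$ is $i(\dot\tau+\star d\sigma)=0$. By \eqref{DD}, equation \eqref{adiabatic} can therefore be solved for $(b,\Psi)$ exactly when the path is parallel, and the solution is unique. So adiabatic solutions modulo gauge correspond to points of $\Fix_\s(\Upsilon)$.

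\begin{lemma}\label{transverse}
There are arbitrarily small $\xi\in\Omega^0(Y,\mathfrak u(E))$ such that the monodromy map of $B+\xi\,dt$ has only non-degenerate fixed points.
\end{lemma}

\begin{proof}
The spaces $\N_t$ do not change, and the horizontal vector field changes by $-\pi(0,\xi\Phi)$. These vectors span $\HH_X$. Indeed, if $x=(a,\phi)\in\HH_X$ is orthogonal to all of them, then $\phi=h\Phi$ for a real function $h$ defined away from the finitely many zeros of $\Phi$. Since $Ix\in\HH_X$, we have $\star a=-i\,dh$, so $h$ extends smoothly. Then $Ix$ is tangent to the gauge orbit, and hence zero.

By compactness, finitely many $\xi_j$ span at all points of one fibre $\N_{t_0}$. Multiply them by a narrow bump function of $t$, and let $\Upsilon_c$ be the monodromy for $\xi=\sum c_j\xi_j$. Near $c=0$, the map $c\mapsto\Upsilon_c(x)$ is a submersion for every $x$. Now apply Sard's theorem.
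\end{proof}

\subsection{The linearisation and orientations}\label{linearisation}

To make \eqref{SW} elliptic, one introduces an imaginary function $V$ and adds $-dV$, $V\Phi$, $-\e\dot V$ and $\e V\Psi$ to the four equations. Irreducible solutions have $V=0$ \cite{Doa19}. Write a variation of $\Xi$ as $u=(x,y)$, where $x=(\delta A,\delta\Phi)$ and $y=\e(\delta V,\delta b,\delta\Psi)$. As a middle equation, insert the gauge condition
\begin{equation}\label{gauge}
\e^{-1}\big({-d^*\delta A}-i\im\ip\Phi{\delta\Phi}\big)+\e\big(\del_t\delta b-i\im\ip\Psi{\delta\Psi}\big)=0.
\end{equation}
The resulting system for $u$ has the form
\begin{equation}\label{quadratic}
\mathcal F_\e(\Xi)+\D_\e(\Xi)u+\e^{-1}q(u,u)=0.
\end{equation}
Here $\mathcal F_\e(\Xi)$ is the left side of \eqref{SW}, $q$ is a fixed pointwise bilinear map, and
\begin{equation}\label{operator}
\D_\e(\Xi)=I\nabla_t+\e^{-1}P_X+Z_\Xi,\qquad P_X=\begin{pmatrix}0&D_X^*\\D_X&0\end{pmatrix}.
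\end{equation}
In this formula $\nabla_t$ is a fixed unitary connection commuting with $I$. The term $Z_\Xi$ is a bundle endomorphism which is independent of $\e$ and affine in $(b,\Psi)$. Note that $P_X$ anticommutes with $I$. Whenever $D_X$ is surjective for all $t$, put
$$\D_0(\Xi)=\pi(I\nabla_t+Z_\Xi)\pi.$$
This is an ordinary differential operator on the bundle $\HH_X\to S^1$.

\begin{lemma}\label{reduced}
At an adiabatic solution, $\D_0(\Xi)x=0$ is the linearised equation of parallel transport. In particular, $\D_0(\Xi)$ is invertible if and only if the corresponding fixed point is non-degenerate.
\end{lemma}

\begin{proof}
Take a family of parallel paths over an interval, in a gauge in which its derivative $x$ lies in $\HH_X$. Differentiating \eqref{adiabatic} shows that $(I\nabla_t+Z_\Xi)x$ lies in the image of $D_X^*$, so $\D_0(\Xi)x=0$. The initial value of $x$ is arbitrary, so every solution arises in this way.
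\end{proof}

The moduli space is oriented by orienting the determinant line of $\D_\e$ over the affine space of configurations. The operator $I\nabla_t+\e^{-1}P_X$ commutes with the complex structure $(x,y)\mapsto(Ix,-Iy)$. We transport its complex orientation to $\D_\e(\Xi)$ along the linear homotopy. When $\Phi=\Psi=0$, the homotopy splits into a complex linear Dirac part and a de Rham part which does not involve $\s$, $E$, $B$ or $\eta$. This is therefore the standard orientation, for a homology orientation which depends only on the fibration $Y\to S^1$.

\section{Concentration of curvature}\label{concentration}

This section is local and does not involve $\e$. We write $\Delta$ for the Laplacian with the analyst's sign, and $\lesssim$ for an inequality up to a constant.

\subsection{Invariant limits}

A \emph{local solution} is a triple $(A,U,\lambda)$ on an open subset of $\R^3=\R_s\times\C_z$, where $\lambda>0$ is a constant and
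$$\slashed D_{AB}U=0,\qquad\lambda^2F=\mu(U),\qquad F=F_A,$$
for some metric and some unitary connection $B$ on $\C^N$. A multi-monopole with its spinor multiplied by $\lambda$ is locally of this form, once a primitive of the perturbation is moved from $B$ to $A$. Dilating by $1/r$ and dividing $U$ by $c$ replaces $\lambda$ by $\lambda/rc$.

Put $\nabla'=\nabla_1-i\nabla_2$ and $\nabla''=\nabla_1+i\nabla_2$. For the Euclidean metric and trivial $B$, the equations for $U=(\Phi,\psi)$ are
\begin{equation}\label{euclid}
\begin{gathered}
\nabla_s\Phi=i\nabla'\psi,\qquad\nabla_s\psi=i\nabla''\Phi,\\
4i\lambda^2F_{12}=|\psi|^2-|\Phi|^2,\qquad2i\lambda^2(F_{s1}+iF_{s2})=\ip\psi\Phi.
\end{gathered}
\end{equation}
A \emph{Euclidean solution} is a solution of \eqref{euclid}, where $\lambda=0$ is also allowed. With $e=|\nabla U|^2+4\lambda^2|F|^2$, the Dirac equation and the Weitzenb\"ock formula give
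\begin{gather}
\Delta|U|^2=2e+O(|U|^2),\label{id1}\\
\lambda^2\Delta F=\tfrac12|U|^2F+\nabla U*\nabla U+U*U,\label{id2}\\
2\lambda^2\nabla^jF_{jl}=i\im\ip{\nabla_lU}U.\label{id3}
\end{gather}
Here $*$ denotes bilinear expressions determined by the metric and $B$. By \eqref{id1}, a local $L^2$ bound on $U$ gives local bounds on $\sup|U|$ and $\int e$. If $\lambda$ is also bounded below, elliptic regularity gives local $C^\infty$ bounds modulo gauge.

\begin{defn}
A sequence of local solutions on a product of an interval and a planar domain is \emph{asymptotically invariant} if the metrics and the connections $B$ converge smoothly to product data, $U_n$ is bounded in $L^2_{\rm loc}$, and $\nabla_sU_n\to0$ in $L^2_{\rm loc}$. We also allow domains which exhaust $\R^3$.
\end{defn}

\begin{lemma}\label{limit}
Take an asymptotically invariant sequence with $\lambda_n\to0$. After passing to a subsequence, $\theta_n=\Phi_n\psi_n^*$ converges in $L^2_{\rm loc}$ to a holomorphic Higgs field $\theta(z)$ of trace zero and rank at most one, and $|U_n|^2\to2|\theta|$ in $L^1_{\rm loc}$. On $\{\theta\neq0\}$, the sequence converges smoothly modulo gauge to a limit with $\Phi$ and $\psi^*$ holomorphic and $|\Phi|^2=|\psi|^2=|\theta|$.
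\end{lemma}

\begin{proof}
By \eqref{id1}, $\theta_n$ and $|U_n|$ are bounded in $H^1_{\rm loc}$, and $\mu(U_n)\to0$ in $L^2_{\rm loc}$. By the Dirac equation, $\delbar\Phi_n$ and $\delbar^*\psi_n$ tend to zero in $L^2_{\rm loc}$. This proves everything except the smooth convergence.

Suppose $\theta(x)\neq0$, and consider the frequency function
$$\mathsf n(y,r)=r\int_{B_r(y)}e\ \Big/\int_{\del B_r(y)}|U|^2.$$
Haydys and Walpuski \cite{HW15} proved that $\mathsf n(y,r')\lesssim\mathsf n(y,r)+r^2$ for $r'\leq r$ and $r$ small. This is a computation inside the ball, and its constants depend only on curvature bounds for the metric and $B$. Since $|\theta|$ is smooth near $x$, testing \eqref{id1} against a cutoff gives $\limsup_n\mathsf n(y,r)\lesssim r^2$. So for large $n$, the frequency is as small as we wish at all small radii and all $y$ near $x$. By \eqref{id1}, the spherical means of $|U_n|^2$ then decay no faster than $r^{1/2}$. Hence $U_n$ has no zeros near $x$.

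Put $q^2=1+e/|U|^2$. When $\Delta|\nabla U|^2$ is expanded, the terms containing $\nabla F$ are non-negative multiples of $\lambda^2|\nabla F|^2$ and $\lambda^2|d^*F|^2$. This follows from $\lambda^2F=\mu(U)$ and \eqref{id3}. Together with \eqref{id2}, it gives
$$\Delta e\geq|U|^2|F|^2-C(1+|F|)\big(|\nabla U|^2+|U|^2\big)\geq-Cq^4|U|^2.$$
We now argue as in \cite{Sch84}. If $q$ were unbounded near $x$, there would be points $y_n$ with $q(y_n)\to\infty$ and $q\leq2q(y_n)$ on the ball of radius $1/q(y_n)$. On this ball $|U|$ varies by a bounded factor. The mean value inequality then bounds $\mathsf n(y_n,c/q(y_n))$ below for a small fixed $c$, which is a contradiction. So $e$ and $1/|U|$ are bounded near $x$.

Pairing \eqref{id2} with $F$ times a cutoff bounds $F$ and $\lambda\nabla F$ in $L^2_{\rm loc}$. Suppose both are bounded in $H^j_{\rm loc}$. Then $U$ is bounded in $H^{j+2}_{\rm loc}$ in a Coulomb gauge. Differentiating \eqref{id2} $j+1$ times and pairing again bounds $F$ and $\lambda\nabla F$ in $H^{j+1}_{\rm loc}$. Smooth convergence follows by induction.
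\end{proof}

The rest of this section proves the following result.

\begin{theorem}\label{flux}
In the situation of Lemma \ref{limit}, suppose $\theta$ has a zero of finite order $k$ at $z_0$. Then
$$\limsup_{r\to0}\ \limsup_{n\to\infty}\ \bigg|\frac i{2\pi}\int_{\{0\}\times D_r(z_0)}F_{A_n}\bigg|\leq\frac k2.$$
\end{theorem}

For exactly invariant solutions, this reflects the positivity of the zeros of $\Phi$ and $\psi^*$. The difficulty is that asymptotic invariance says nothing at the small scales where the curvature lives. We descend to the largest scale at which the solution stops looking homogeneous, and show that it is again almost invariant somewhere at that scale.

\subsection{Cones}

Fix $k\geq1$. The \emph{model} is the Euclidean solution
$$U_0=(z^{k/2}e_1,\ \bar z^{k/2}e_2),\qquad\lambda=0,$$
where $A_0$ is flat with holonomy $(-1)^k$ around the $s$-axis. Its Higgs field is $z^k\theta_0$ with $\theta_0=e_1e_2^*$.

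Wherever $U\neq0$, the matrix $H=UU^*$ determines $U$ up to gauge, and the Dirac equation then determines $A$. A \emph{cone} is an image of $H_0=U_0U_0^*$ under rigid motions, $\mathrm U(N)$ and positive scalars. The cones form a finite-dimensional manifold. They are real analytic, and the trace of a cone determines its axis. So near $H_0$, the distance in this manifold is comparable to the $C^0$ distance on any fixed ball away from the axis.

For a variation $u=(\phi,\chi)$ of $U_0$, the conditions $d\mu_{U_0}(u)=0$ and $\im\ip u{U_0}=0$ define the constant real subspace
$$\mathcal T=\{\chi_2=\bar\phi_1,\ \chi_1=-\bar\phi_2\}.$$
For $u\in\mathcal T$ we have $\im\ip{\nabla U_0}u=0$. Differentiating the group action identifies the tangent space to the cones at $H_0$ with the space $\mathcal J$ of $\mathcal T$-valued harmonic spinors such that
\begin{equation}\label{jacobi}
\phi_1\in\operatorname{span}(z^{k/2-1},sz^{k/2-1},z^{k/2}),\qquad\chi_1,\phi_j,\chi_j\in\operatorname{span}(z^{k/2},\bar z^{k/2})\quad(j\geq3).
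\end{equation}
The pair $(\phi_1,\chi_1)=c(iksz^{k/2-1},z^{k/2})$ tilts the axis, and $\phi_1=cz^{k/2-1}$ translates it. The remaining elements come from $\mathrm U(N)$ and the scalars.

\begin{lemma}\label{liouville}
Let $v$ be a harmonic function on $\{z\neq0\}$ with monodromy $(-1)^k$, such that $|v(y)|\lesssim(|z|^\ell+|z|^{\ell'})\log(2+|y|)$ for some $\ell\leq\ell'$. If $k$ is odd, assume $\ell>-1/2$. If $k$ is even, assume either that $\ell>0$, or that $\ell>-1$ and $v$ is a component of a harmonic spinor obeying the same bound. Then $v$ is a linear combination of $z^\nu$ and $\bar z^\nu$ with $\nu\in k/2+\Z$, $\nu\geq0$ and $\ell\leq\nu\leq\ell'$.
\end{lemma}

\begin{proof}
For even $k$, the singularity along the axis is removable. Then $v$ is a harmonic polynomial, and the bound makes it independent of $s$. For odd $k$, divide the angular Fourier coefficient of order $\pm\nu$ by $|z|^\nu$. The result is a rotationally symmetric harmonic function on $\R\times(\R^{2\nu+2}\setminus0)$ which is $o(|z|^{-2\nu})$ near the axis. It extends to a harmonic polynomial independent of $s$, and so it is constant. In both cases, the bound at $0$ and $\infty$ restricts $\nu$ as stated.
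\end{proof}

\begin{lemma}\label{compare}
Let $O'\Subset O\Subset\{z\neq0\}$ be balls. Let $(A,U,\lambda)$ and $(A',U',\lambda')$ be Euclidean solutions on $O$ which are sufficiently $C^{10}$-close to the model. Suppose $|H-H'|+\lambda^2+\lambda'^2\lesssim\epsilon$, and choose the gauge with $\ip U{U'}>0$.
\begin{enumerate}
\item $\|U-U'\|_{C^4(O')}+\|A-A'\|_{C^3(O')}\lesssim\epsilon$.
\item If the second solution is the model, then $|F|\lesssim\epsilon^2+\lambda^2$ on $O'$.
\item Along a sequence for which both solutions converge to the model and $\epsilon\to0$, a subsequence of $(U-U')/\epsilon$ converges to a $\mathcal T$-valued harmonic spinor.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=U-U'$ and $a=A-A'$. Subtract the two instances of \eqref{id3} and use $\im\ip u{U'}=0$ to get
$$|U|^2a_l=-2i\im\ip{\nabla_lU'}u-i\im\ip{\nabla_lu}u+2\lambda^2\nabla^jF_{jl}-2\lambda'^2\nabla^jF'_{jl},$$
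where $\nabla=\nabla_{A'}$. Substituting this in $\slashed D_{A'}u=-a\cdot U$ gives an elliptic system for $u$ with a source of size $\lambda^2+\lambda'^2$. The interior Schauder estimates prove (1). We also have
$$d\mu_{U'}(u)=\lambda^2F-\lambda'^2F'-\mu(u).$$
In case (2), this puts $u$ within $O(\epsilon^2+\lambda^2)$ of $\mathcal T$ in $C^1$, so $a=O(\epsilon^2+\lambda^2)$ in $C^1$. In case (3), $F$ and $F'$ tend to zero. Hence the limit of $u/\epsilon$ lies in $\mathcal T$, and $a/\epsilon\to0$.
\end{proof}

\subsection{Necks}

Define $\rho=k|U|/(\sqrt2|\nabla U|)$, which equals $|z|$ for the model.

\begin{defn}\label{conical}
Let $y$ be a point with $0<\rho(y)<\infty$. To \emph{normalise} a solution at $y$ is to dilate by $1/\rho(y)$, move $y$ to $(0,1)$ by a rigid motion, act by $\mathrm U(N)$, and rescale so that $|U(y)|^2=2$. We call $y$ \emph{$\delta$-conical} if some normalisation has the following properties.
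\begin{enumerate}
\item[(a)] We have $\lambda<\delta$, and in some gauge on $K(y)=\{|s|\leq1/\delta,\ \delta\leq|z|\leq1/\delta\}$,
$$|\nabla^j(U-U_0)|<\delta|z|^{k/2-j},\qquad|\nabla^j(A-A_0)|<\delta|z|^{-1-j}\qquad(j\leq1/\delta).$$
\item[(b)] We have $\big\||U|^2-|U_0|^2\big\|_{L^1(B_{10})}<\delta$.
\end{enumerate}
In these coordinates, put $K'(y)=\{|s|<10,\ \frac1{10}<|z|<10\}$. A \emph{$\delta$-neck} is a Euclidean solution on an open set, with a non-empty set $\Omega$ of points which satisfy (a) and $\rho\geq3$, such that
\begin{equation}\label{closure}
y\in\Omega,\quad y'\in K'(y),\quad\rho(y')>3\quad\Longrightarrow\quad y'\in\Omega.
\end{equation}
\end{defn}

We always take $\delta$ small. On $K(y)$ we have $\rho=(1+O(\delta))|z|$, and $\nabla\rho$ is within $O(\delta)$ of the unit radial vector. By a \emph{gradient line} we mean an ascending integral curve of $\nabla\rho$.

Follow the gradient lines from two points $y,y'\in\Omega$ up to the level $|y-y'|+\rho(y)+\rho(y')$. Each endpoint then lies in the set $K'$ of the other. Indeed, $\rho$ is comparable to this level on a ball of comparable radius around each endpoint, so neither can be close to the other's axis. Consequently $y$ and $y'$ are joined by a \emph{chain} of overlapping balls $B(y'',\rho(y'')/3)$, with $y''\in\Omega$, which has boundedly many balls at each dyadic scale up to that level.

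\begin{prop}\label{straight}
Let $\kappa=1-1/(8k+8)$. If $\delta$ is small enough, the following holds for every $\delta$-neck, after acting by a rotation, $\mathrm U(N)$ and a scalar. There are $R_0>0$ and $p\colon\R\to\C$ with
$$|p(s)-p(s')|\lesssim(1+|s-s'|)^{1-\kappa}$$
such that $\Omega$ contains every point $(s,z)$ with $r:=|z-p(s)|\geq R_0$. At such a point,
\begin{equation}\label{asym}
\big|\nabla^j\big(H-H_0(\,\cdot-p(s))\big)\big|\lesssim r^{k-\kappa-j}\qquad(j\leq3),
\end{equation}
where $p(s)$ is held fixed when differentiating.
\end{prop}

\begin{proof}
For $y\in\Omega$, define the excess
$$\mathsf E(y)=|U(y)|^{-2}\inf_{\text{cones }H'}\ \sup_{B(y,\rho(y)/2)}|H-H'|.$$
It is $O(\delta)$. We claim that $\mathsf E\lesssim\rho^{-\kappa}$ if $\delta$ is small.

If not, there are $\delta_i$-necks with $\delta_i\to0$ and numbers $R_i$ for which the finite quantities $\sup_\Omega\mathsf E\min(\rho,R_i)^\kappa$ tend to infinity. Choose $y_i$ attaining half the supremum, and put $\epsilon_i=\mathsf E(y_i)$. Then $\rho(y_i)\to\infty$ and $\rho(y_i)^{-\kappa}\leq\epsilon_i\to0$. Since $|U|$ increases along gradient lines, condition (a) at the level $\rho=4$ shows that the normalised $\lambda$ at $y_i$ is $O(1/\rho(y_i))$.

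Normalise at $y_i$. Every compact subset of $\{z\neq0\}$ eventually lies in $\Omega$, and there $\mathsf E\lesssim\epsilon_i\max(1,|z|^{-\kappa})$. Let $H_i'$ be a nearly optimal cone at $y_i$. Comparing cones along chains shows that $(H_i-H_i')/\epsilon_i$ is locally bounded. By Lemma \ref{compare}, the corresponding differences of spinors converge to a $\mathcal T$-valued harmonic spinor $u=(\phi,\chi)$ on $\{z\neq0\}$. For each $y=(s,z)$ there is $u_y\in\mathcal J$ with
\begin{equation}\label{camp}
|u-u_y|\lesssim|z|^{k/2}\max(1,|z|^{-\kappa})\quad\text{on }B(y,|z|/3).
\end{equation}

Let $v$ be one of $\chi_1,\phi_j,\chi_j$ with $j\geq3$. Between overlapping balls, the two coefficients of the corresponding component of $u_y$ change by $O(\max(1,|z|^{-\kappa}))$. Summing along a chain gives
$$|v|\lesssim|z|^{k/2-\kappa}+|z|^{k/2}\log(2+|y|).$$
By Lemma \ref{liouville}, $v\in\operatorname{span}(z^{k/2},\bar z^{k/2})$. After subtracting an element of $\mathcal J$, we may assume that all these components vanish. The Dirac equation then gives $\phi_1=z^{k/2-1}h(z)$ with $h$ holomorphic on $\C^*$. By \eqref{jacobi}, \eqref{camp} and Cauchy's estimate, $|h''|\lesssim|z|^{-1}\max(1,|z|^{-\kappa})$. So $h''=c/z$, and $c=0$ because a derivative has no residue. Hence $u\in\mathcal J$. Moving $H_i'$ in this direction gives $\mathsf E(y_i)=o(\epsilon_i)$. This contradiction proves the claim.

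Now choose a nearly optimal cone at each $y\in\Omega$. For overlapping balls, the two cones agree up to translation to within $O(\rho^{-\kappa})$, and near $y$ their axes are $O(\rho^{1-\kappa})$ apart. The first errors are summable along chains. So up to translation the cones converge to a single cone as $\rho\to\infty$, at the rate $\rho^{-\kappa}$. Arrange that it is $H_0$. We may then take the cone at $y$ to be $H_0(\,\cdot-p_y)$ with $p_y\in\C$. Summing along chains again gives
$$|p_y-p_{y'}|\lesssim\big(|y-y'|+\rho(y)+\rho(y')\big)^{1-\kappa}.$$
By \eqref{closure}, each plane $\{s\}\times\C$ lies in $\Omega$ near infinity. Within the plane, we can descend to a point $y$ at a fixed large level of $\rho$. Set $p(s)=p_y$. The last inequality shows that $\rho$ is comparable to $r$ along rays coming in from infinity, as long as $r$ exceeds a constant $R_0$. So these rays stay in $\Omega$, and \eqref{asym} follows from Lemma \ref{compare}(1).
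\end{proof}

Put $\gamma=k/2-1/8$ if $k$ is odd, and $\gamma=k/2-5/8$ if $k$ is even.

\begin{prop}\label{expansion}
In the situation of Proposition \ref{straight}, we have $|\del_sH|\lesssim r^{\gamma-1}$. Moreover, the following hold for $\theta=\Phi\psi^*$, uniformly in $s$.
\begin{enumerate}
\item If $k=1$, then $\theta=(z-p(s))\theta_0+O(r^\gamma)$.
\item If $k\geq2$, then $p$ is bounded and $\theta=\Theta(z)+O(r^\gamma)$, where $\Theta$ is a polynomial with leading term $z^k\theta_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\ell\geq1$, put $w=C\ell^{1-\kappa}$ with $C$ large. For $|h|\leq\ell$ and $r\geq w$, the function
$$\mathsf O_h(s,z)=r^{-k}|H(s+h,z)-H(s,z)|$$
is defined and uniformly bounded. Let $m_*=k-\gamma+1/8$, and let $m\in(0,m_*]$ be a non-integer. We claim that
\begin{equation}\label{improve}
|\del_sH|\lesssim r^{k-m}\quad\Longrightarrow\quad\mathsf O_h\lesssim(w/r)^m\quad\Longrightarrow\quad|\del_sH|\lesssim r^{k-1-\kappa m},
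\end{equation}
where the constant in the middle is independent of $\ell$ and $h$.

The first hypothesis makes $\sup\mathsf O_h(r/w)^m$ finite for each $\ell$ and $h$. Suppose these suprema are unbounded. Choose points $y_i=(s_i,z_i)$ attaining half of them, and let $\epsilon_i$ be the value of $\mathsf O_h$ at $y_i$. Then $r(y_i)/w_i\to\infty$ and $\epsilon_i\geq r(y_i)^{-m}$. Dilate by $1/r(y_i)$ about $(s_i,p(s_i))$ and divide $U$ by $r(y_i)^{k/2}$. The new $\lambda^2$ is $O(r(y_i)^{-k-2})$. By \eqref{asym} and interpolation, the solution and its translate both converge to the model, so $\epsilon_i\to0$. Lemma \ref{compare} produces a non-zero harmonic spinor with $|u|\lesssim|z|^{k/2-m}$. Now $k/2-m\geq-1/4$ for odd $k$, and $k/2-m\geq-3/4$ for even $k$. Since $m\notin\Z$, this contradicts Lemma \ref{liouville}.

For the second implication, take $\ell=r$. By Lemma \ref{compare}(1), $\del_sH$ varies by $O(r^{k-1-\kappa m})$ along a segment of length $r$ in the $s$ direction. Its mean over the segment obeys the same bound. This proves \eqref{improve}.

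The first hypothesis holds for $m=1/2$, and \eqref{improve} replaces $m$ by $1+\kappa m$. Since $(1-\kappa)m_*\leq1/8$, we reach $m_*$ in finitely many steps, decreasing $m$ slightly whenever it is an integer. One more step gives $|\del_sH|\lesssim r^{\gamma-1}$.

By the Dirac equation and \eqref{id3},
$$|\delbar\theta|\lesssim|U||\nabla_sU|\lesssim|\del_sH|+r^{-3}\lesssim r^{\gamma-1}.$$
In the plane $\{s\}\times\C$, cut off $\theta$ near $r=R_0$. Since $\gamma>0$ is not an integer, the Cauchy kernel with a Taylor polynomial subtracted inverts $\delbar$ from growth $r^{\gamma-1}$ to growth $r^\gamma$. Hence $\theta=\Theta_s(z)+O(r^\gamma)$, where $\Theta_s$ is a polynomial with leading term $z^k\theta_0$. Its coefficients in powers of $z-p(s)$ are bounded uniformly in $s$. This proves (1).

The bound on $\del_sH$ shows that $\Theta_s-\Theta_0$ has degree less than $\gamma$. If $k\geq2$, then $k-1>\gamma$. So the coefficient of $(z-p(s))^{k-1}$ in $\Theta_s$ is $kp(s)\theta_0$ plus a constant, and $p$ is bounded. Then (2) holds with $\Theta=\Theta_0$.
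\end{proof}

\subsection{Proof of the flux bound}

\begin{proof}[Proof of Theorem \ref{flux}]
We use induction on $k$. The case $k=0$ is Lemma \ref{limit}. Suppose that $k\geq1$ is the smallest order for which the theorem fails. Fix $\delta$ so that Proposition \ref{straight} applies to $2\delta$-necks, and write conical for $\delta$-conical.

\step1{Reduction to the model.} Dilate about $(0,z_0)$ and take a diagonal sequence. This gives a sequence on domains exhausting $\R^3$, whose data tend to the Euclidean data and which converges to the model as in Lemma \ref{limit}.

At a conical point $y$, the flux $\frac i{2\pi}\int F$ through the circle about the axis passing through $y$ is within $O(\delta)$ of an element of $k/2+\Z$. Call the absolute value of this element $\mathsf f(y)$. Since $F$ is closed and small on $K(y)$, the function $\mathsf f$ is locally constant on the open set of conical points. For large $n$, any fixed compact set away from the $s$-axis consists of conical points. By assumption, $\mathsf f\geq k/2+1$ there.

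\step2{Extracting a neck.} Call a point \emph{good} if its gradient line up to the level $\rho=1$ consists of conical points. Good points in a fixed ball have $\mathsf f\geq k/2+1$. Call a point \emph{bad} if it is not conical but all later points of its gradient line are good. Bad points satisfy Definition \ref{conical} with non-strict inequalities.

For fixed $n$, the condition $\lambda<\delta$ bounds $\rho$ below at conical points of $B_5$. So descending along a gradient line from $(0,1/4)$ leads to a bad point in $B_1$. Let $\varsigma_n$ be the supremum of $\rho$ over the bad points of $B_5$. Then $\varsigma_n\to0$. Indeed, $|U_n|$ varies by a bounded factor on $B(y,\rho(y)/2)$. So bad points with $\rho$ bounded below would stay away from the $s$-axis, and would then be conical.

Starting from a bad point $y\in B_1$, move to a bad point $y'$ whenever
\begin{equation}\label{move}
\rho(y')>2\rho(y),\qquad|y'-y|\leq\varsigma_n^{-1/2}\rho(y').
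\end{equation}
The total distance travelled is at most $2\varsigma_n^{1/2}$, so the process ends at a bad point $y_n\in B_2$. Normalise at $y_n$, keeping the names good and bad. Pass to a subsequence with $\lambda_n\to\lambda\geq0$.

Let $y$ be $y_n$ or a good point in a fixed ball, and let $y'\in K'(y)$ have $\rho(y')>2$. We claim that $y'$ is good for large $n$. The gradient lines from $y$ and $y'$ are almost radial in $K(y)$. So at the level $20\rho(y)$, the second again lies in the set $K'$ of the first. Repeating this, the gradient line from $y'$ reaches the top level, and it does so at a conical point. If it contained a non-conical point, the last one would be bad and would satisfy \eqref{move} with $y=y_n$. This proves the claim.

Let $\Omega$ be a local Hausdorff limit of the sets of good points with $\rho\geq3$. Chains bound $|U_n|$ above and below near $\Omega$. By the Arzel\`a--Ascoli theorem and the claim, a subsequence converges to a $2\delta$-neck. Apply Propositions \ref{straight} and \ref{expansion} to it, and transform the sequence in the same way. Condition (b) and \eqref{id1} bound $\limsup_n|U_n|$ on $\{r\leq R_0\}$. They also bound $\limsup_n\int e$ over unit balls there. Both bounds are uniform in $s$.

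Put $e^\parallel=|\nabla_sU|^2+|\ip\psi\Phi|^2/2\lambda^2$, and let $\nu$ be a weak limit of the measures $e_n^\parallel$ on $\R^3$. It has polynomial growth. With $\del'=\del_1-i\del_2$, equations \eqref{euclid} give
\begin{equation}\label{energy}
e^\parallel=\del_s\im\ip\psi{\nabla''\Phi}-\im\del'\ip\psi{\nabla_s\Phi}.
\end{equation}
Along our sequence this holds with an error $o(1)(e+|U|^2)$, which vanishes in the limit.

\step3{If $k=1$, or if $\Theta=(z-p_0)^k\theta_0+O(|z|^\gamma)$ for some $p_0$, then $\nu=0$.} Put $U^-=(\psi_1,\Phi_2,\dots,\Phi_N)$, which vanishes for the model. We first show that
\begin{equation}\label{height}
\limsup_{n\to\infty}\int_{B_\ell}|U_n^-|^2\lesssim\ell^2\qquad(\ell\geq1).
\end{equation}
The region $\{r\leq R_0\}$ contributes $O(\ell)$, so we only need to consider the neck. The matrix $H$ is a smooth homogeneous function of $\theta$ and $|\Phi|^2-|\psi|^2$, and the latter is $O(r^{-2})$. So near each point, $H$ is within $O(r^\gamma)$ of a translate of $H_0$. By Lemma \ref{compare},
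$$|\nabla^jU^-|\lesssim r^{\gamma-k/2-j}\quad(j\leq2),\qquad|F|\lesssim r^{2\gamma-2k-2}.$$
For even $k$ this gives $|U^-|\lesssim r^{-5/8}$, and \eqref{height} follows.

For odd $k$ it gives only $|U^-|\lesssim r^{-1/8}$. By the Weitzenb\"ock formula, it also gives $|\Delta_AU^-|\lesssim|F||U|\lesssim r^{-11/4}$. Put $\tilde z=z-p_0$ if $k\geq3$, and $\tilde z=\theta_{12}$ if $k=1$. By \eqref{asym}, the coordinates $(s,\tilde z)$ identify an outer region with $\R\times\{\varrho\geq R_1\}$, where $\varrho=|\tilde z|$ and $R_1\geq1$. Passing to the flat Laplacian of these coordinates changes $\Delta_AU^-$ by $O(\varrho^{-2-\kappa-1/8})$, so the bound persists.

Let $M(s,\varrho)$ be the root mean square of $|U^-|$ over a coordinate circle. The holonomy around this circle is $-1+O(\varrho^{-\kappa})$. So the lowest eigenvalue of the angular Laplacian is $\frac14+O(\varrho^{-\kappa})$. Kato's inequality now gives
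$$\mathcal AM:=\Big(\del_s^2+\del_\varrho^2+\frac1\varrho\del_\varrho-\frac1{4\varrho^2}\Big)M\geq-C\varrho^{-11/4}$$
wherever $M>0$. On the other hand,
$$\mathcal A(2\varrho^{-1/2}-\varrho^{-3/4})=-\tfrac5{16}\varrho^{-11/4},\qquad\mathcal A(s^2+\varrho^2)^{1/16}<0.$$
Apply the maximum principle with a large multiple of the first function plus an arbitrarily small multiple of the second. As $M$ is bounded, we get $M\lesssim\varrho^{-1/2}$. This proves \eqref{height}.

Let $h=\sum_{j\geq2}\ip{\psi_j}{\Phi_j}$, and subtract $\im(\del_s\del'h-\del'\del_sh)=0$ from \eqref{energy}. For $j\geq2$, this moves the inner derivative from $\Phi_j$ to $\psi_j$. By the Dirac equation, $e^\parallel$ is then the divergence of a vector field of size $O(|U^-||\nabla_sU|)$. Testing with a cutoff and using \eqref{height}, we obtain
$$\nu(B_\ell)\leq C\,\nu(B_{3\ell}\setminus B_\ell)^{1/2}.$$
Iteration and polynomial growth give $\nu(\R^3)\leq C^2$. The right side then tends to zero as $\ell\to\infty$, so $\nu=0$.

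The sequence is therefore asymptotically invariant. If $\lambda=0$, its Higgs field is a polynomial of degree $k$. This polynomial has no zero of order $k$. Otherwise the sequence would converge to a cone, and $y_n$ would be conical for large $n$.

\step4{In the remaining case, a sequence of translates is asymptotically invariant.} Now $k\geq2$ and $p$ is bounded. Proposition \ref{expansion} gives $|H(s,z)-H(0,z)|\lesssim|z|^\gamma$ for all $s$. On $\{R\leq|z|\leq2R\}$ with $R$ large, use the gauge in which $\ip{U(s,z)}{U(0,z)}>0$. Then
$$|U(s,z)-U(0,z)|\lesssim R^{-1/8},\quad|\del_sU|\lesssim R^{-9/8},\quad|A_s|\lesssim R^{-1},\quad|\ip\psi\Phi|\lesssim R^{-2}.$$
It follows that $\ip\psi{\nabla_s\Phi}=\del_s\ip{\psi(0,z)}\Phi+O(R^{-5/4})$. Test \eqref{energy} with the product of a cutoff in $z$ at radius $R$ and a cutoff in $s$ at $|s|=\ell$. After integrating the $s$-derivatives by parts, we get
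$$\nu([-\ell,\ell]\times D_R)\leq C(R)+C\ell R^{-1/4}.$$
The left side increases with $R$, so it is $o(\ell)$ for every $R$. Hence there are $s_j$ with $\nu(B_{j+1}(s_j,0))\to0$. Translating by $s_j$ and taking a diagonal sequence gives an asymptotically invariant sequence. Its limit inherits the expansion of $\theta$, and \eqref{asym} up to second derivatives. If $\lambda=0$, its Higgs field is a polynomial of the form $\Theta+O(|z|^\gamma)$. Since we are not in the case of Step 3, it has no zero of order $k$.

\step5{The contradiction.} Consider the sequence from Step 3 or Step 4. For large $R$, the circle $\{0\}\times\del D_R$ is a limit of good points. So for large $n$, the flux through $\{0\}\times D_R$ has absolute value at least $k/2+1/2$. In the limit $\Phi$ and $\psi^*$ are holomorphic, so on the plane $s=0$,
\begin{equation}\label{subharmonic}
-\Delta\log|\Phi|\leq iF_{12}\leq\Delta\log|\psi|.
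\end{equation}

If $\lambda>0$, the convergence is smooth everywhere and \eqref{subharmonic} holds in the sense of distributions. By \eqref{asym}, both Laplacians have integral $\pi k+o(1)$ over $D_R$. So the flux is at most $k/2+o(1)$ in absolute value.

If $\lambda=0$, then \eqref{subharmonic} reads $|F_{12}|\leq\frac12\Delta\log|\theta|$ away from the zeros of $\theta$. Each zero has order $k'<k$, so by induction it absorbs a flux of at most $k'/2$. This is the mass of $\frac1{4\pi}\Delta\log|\theta|$ at that zero. The total mass of this measure is $k/2$, which again bounds the flux. In both cases we have a contradiction.
\end{proof}

\section{Compactness in the adiabatic limit}

We return to the mapping torus, with $\p$ a $d$-admissible parameter. In this section $\|\cdot\|$ is the $L^2$ norm on a fibre.

\subsection{A bound on the spinor}

For a solution of \eqref{SW}, in the stretched variables, define
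$$W=\im\int_\Sigma\ip\psi{\delbar_A\Phi}\,\omega,\qquad Q=\|\delbar_A\Phi\|^2+\|\delbar_A^*\psi\|^2+\tfrac12\|\ip\psi\Phi\|^2.$$
Also put $\mathsf r=\max(1,\sup_t\|U\|)$. The Dirac equation gives $\|\nabla_sU\|^2\leq Q$.

\begin{lemma}\label{W}
For all $s_0$ and $\e\leq1$, we have $\int_{s_0-1}^{s_0+1}Q\,ds\leq C\e^{1/2}\mathsf r^2$. The constant is independent of $L$ and locally uniform in $(\p,\eta)$.
\end{lemma}

\begin{proof}
Write $[\nabla_t,\delbar_A]=(\dot A-db)^{0,1}+\mathcal K$. The operator $\mathcal K$ comes from the variation of $J$ and $B$, and $|\mathcal K\Phi|\leq C(|\Phi|+|d_A\Phi|)$. Differentiating $W$ and substituting \eqref{SW} gives
$$\frac{dW}{ds}=Q+\e\re\int_\Sigma\ip\psi{i\mathcal K\Phi-\sigma^{0,1}\Phi}\,\omega.$$
With $m=|\Phi|^2-|\psi|^2$, the Weitzenb\"ock formulas on the fibre and the third equation of \eqref{SW} give
$$2\|\delbar_A\Phi\|^2+2\|\delbar_A^*\psi\|^2=\|d_A\Phi\|^2+\|\nabla_A\psi\|^2+\int_\Sigma\big(\tfrac12m-\tau\big)m\,\omega+O(\mathsf r^2).$$
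Thus $\|d_A\Phi\|^2\leq2Q+C\mathsf r^2$, and so $dW/ds\geq\frac12Q-C\e\mathsf r^2$. At the maximum and minimum of the periodic function $W$, we therefore have $Q\leq C\e\mathsf r^2$. Since $|W|\leq\mathsf rQ^{1/2}$, it follows that $|W|\leq C\e^{1/2}\mathsf r^2$ everywhere. Integrating the differential inequality finishes the proof.
\end{proof}

\begin{prop}\label{bound}
There are $\e_0,C>0$ and a $C^\infty$ neighbourhood $\mathcal U$ of $(\p,\eta)$ such that $\mathsf r\leq C$ for every solution with $\e<\e_0$, parameters in $\mathcal U$ and fibre degree $d$.
\end{prop}

\begin{proof}
If not, there are solutions with $\e_n\to0$, $\mathsf r_n\to\infty$ and parameters converging to $(\p,\eta)$. Let $\mathsf r_n$ be attained at $t_n$, assume $t_n\to t$, and centre the coordinate $s$ at $t_n$. By Lemma \ref{W}, the spinors $U_n/\mathsf r_n$ form an asymptotically invariant sequence in each chart of $\Sigma$, with $\lambda_n=1/\mathsf r_n$. Their fibrewise norms tend to $1$ for $|s|\leq1$. Lemma \ref{limit} gives a non-zero Higgs field $\theta\in H^0(\operatorname{End}\E_t\otimes K)$ of rank one and trace zero.

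Let $\mathcal S\subset\E_t$ be the line subbundle such that $\theta$ takes values in $\mathcal S\otimes K$. Let $\sum k_jz_j$ be the zero divisor of $\theta$. Away from the points $z_j$, the limit $\Phi$ is a nowhere vanishing holomorphic section of $\mathcal S\otimes L$ with norm $|\theta|^{1/2}$. By Stokes' theorem, the flux of $\mathcal S\otimes L$ over the complement of small discs around the $z_j$ tends to $\sum k_j/2$ as the discs shrink. Theorem \ref{flux} bounds the flux inside the discs, so
$$0\leq d+\deg\mathcal S\leq\sum k_j.$$
Choose a divisor $0\leq D\leq\sum k_jz_j$ of degree $d+\deg\mathcal S$, and put $\LL=\mathcal S^{-1}(D)$. Then $\deg\LL=d$, and $\theta$ factors as
$$\E_t\xrightarrow{\ \beta\ }\LL^{-1}\otimes K\xrightarrow{\ \alpha\ }\E_t\otimes K.$$
Since $\beta\alpha=\operatorname{tr}\theta=0$, this contradicts admissibility.
\end{proof}

\begin{remark}
If $\p$ is admissible in every degree, the first paragraph is already a contradiction and Theorem \ref{flux} is not needed. This is the generic case, because non-compactness on a fibre has real codimension at least two \cite{Doa19}.
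\end{remark}

\subsection{Smooth convergence}

Let $|u|_k$ be the supremum of the $H^k$ norms of $u$ over the unit slabs $[s_0,s_0+1]\times\Sigma$ of the stretched metric.

\begin{lemma}\label{max}
Let $\mathsf T=-\e^2\nabla_t^2+T_t$, where $T_t\geq c>0$ are self-adjoint second order operators on the fibres. Suppose that on each slab, in some gauge, $\mathsf T$ is uniformly elliptic with coefficients bounded in $C^\infty$. Then $|u|_{k+2}\leq C_k|\mathsf Tu|_k$ for all $k\geq1$, with $C_k$ independent of $\e$.
\end{lemma}

\begin{proof}
At a maximum of $\|u(t)\|^2$ we have
$$0\geq\e^2\re\ip{\nabla_t^2u}u_{L^2}\geq c\|u\|^2-\|\mathsf Tu\|\|u\|.$$
So $\sup_t\|u\|\leq C|\mathsf Tu|_1$. Now apply the interior elliptic estimates on slabs.
\end{proof}

\begin{prop}\label{convergence}
Let $\Xi_n$ be solutions of \eqref{SW} for $(\p,\eta)$, with $\e_n\to0$ and fibre degree $d$. After passing to a subsequence, the line bundle $L$ is fixed and $\Xi_n$ converges modulo gauge in $C^\infty(Y)$ to an adiabatic solution.
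\end{prop}

\begin{proof}
By Proposition \ref{bound} and \eqref{id1}, the solutions are bounded in $C^\infty$ modulo gauge on every slab, in the stretched variables. By Lemma \ref{W}, $Q\to0$ uniformly. So any limit of restrictions to fibres has $\delbar_A\Phi=0$, $\delbar_A^*\psi=0$, $\ip\psi\Phi=0$ and $\Phi\neq0$. Admissibility forces $\psi=0$, and the limit is a vortex. Hence $T_{X_n(t)}\geq c>0$ for all $t$ and all large $n$.

Apply $\nabla_t$ to the last equation of \eqref{SW} and substitute the first two. This gives
\begin{equation}\label{second}
(-\e^2\nabla_t^2+T_X)\Psi=\sigma^{0,1}\Phi-i\mathcal K\Phi.
\end{equation}
Say that a sequence $u_n$ is \emph{$j$-bounded} if $|\nabla_t^lu_n|_k$ is bounded for all $l\leq j$ and all $k$. Suppose that $\Phi$ is $j$-bounded and that $\Psi$ and $\dot A-db$ are $(j-1)$-bounded. This holds for $j=0$, where the second condition is empty. Apply $\nabla_t^j$ to \eqref{second}. The commutator terms and the right side involve at most $j$ time derivatives of $\Phi$, and at most $j-1$ of $\Psi$ and $\dot A-db$. By Lemma \ref{max}, $\Psi$ is $j$-bounded. The first two equations of \eqref{SW} then show that $\dot A-db$ is $j$-bounded and $\Phi$ is $(j+1)$-bounded.

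By induction and the third equation, the curvature on $Y$, the fields $\Phi$ and $\Psi$, and all their covariant derivatives are bounded for a fixed metric on $Y$. In particular, only finitely many $L$ occur. In a Coulomb gauge with bounded harmonic part, a subsequence converges smoothly. By \eqref{SW}, the limit is an adiabatic solution.
\end{proof}

\section{Multi-monopoles near the adiabatic limit}\label{approx}

Throughout this section, $\Xi_0=(X_0,b_0,\Psi_0)$ is an adiabatic solution whose fixed point $x_0$ is non-degenerate.

\subsection{The linear estimate}

\begin{prop}\label{linear}
There are $\e_1,C>0$ and a $C^3$ neighbourhood of $\Xi_0$ such that $\D_\e(\Xi)$ is invertible for all $\Xi$ in this neighbourhood and all $\e<\e_1$. The inverse has norm at most $C$ on $L^2(Y)$. The sign of $\D_\e(\Xi)$ with respect to our orientation is $\operatorname{sign}\det(1-d_{x_0}\Upsilon)$.
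\end{prop}

\begin{proof}
In a small neighbourhood, $D_X$ remains surjective. By Lemma \ref{reduced}, $\D_0(\Xi)$ has a uniformly bounded inverse there. With respect to $\ker P_X=\HH_X$ and its orthogonal complement, write
$$\D_\e(\Xi)=\begin{pmatrix}\D_0(\Xi)&\D_{01}\\\D_{10}&\D_{11}\end{pmatrix}.$$
The projection $\pi$ commutes with $I$ and $P_X$. So the off-diagonal blocks involve only $[\nabla_t,\pi]$ and $Z_\Xi$, and they are bounded on $L^2$ uniformly in $\e$.

Let $\pi u=0$, and use $L^2(Y)$ norms. The fibrewise elliptic estimate bounds $u$ and its fibre derivatives by $P_Xu$. Since $IP_X$ is symmetric, integration by parts gives
$$2\,|\ip{I\nabla_tu}{P_Xu}|=|\ip u{[\nabla_t,IP_X]u}|\leq C\|P_Xu\|^2.$$
For small $\e$ it follows that $\|\D_{11}u\|\geq c\e^{-1}\|u\|$. The operator $\D_{11}$ has index zero, because $\D_\e$ and $\D_0$ do. So it is invertible, with an inverse of norm $O(\e)$. The Schur complement is $\D_0(\Xi)+O(\e)$, which proves the first two claims.

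Choose $a\in\R$ such that $\pi(I\nabla_t+a)\pi$ is invertible at $X_0$, and shrink the neighbourhood so that it stays invertible. The sign of $\D_\e(\Xi)$ is the parity of the path
$$I\nabla_t+\e^{-1}P_X+\vartheta Z_\Xi+(1-\vartheta)a,\qquad0\leq\vartheta\leq1,$$
since this path starts at an invertible complex linear operator. By the estimates above, its lower right block is always invertible. Moreover, the off-diagonal blocks can be scaled to zero while the endpoints stay invertible. So the parity equals that of the path of upper left blocks, and by continuity we may compute it at $\Xi_0$.

These blocks are ordinary differential operators on $S^1$. Let $M_\vartheta$ be their monodromy matrices. Solving the initial value problem reduces each operator to the finite-dimensional map $1-M_\vartheta$. So the parity is the product of the signs of $\det(1-M_0)$ and $\det(1-M_1)$. The first is positive because $M_0$ is complex linear. By Lemma \ref{reduced}, $M_1$ is $d_{x_0}\Upsilon$ or its inverse, according to the convention for monodromy. Both give the same sign, since $\Upsilon$ preserves the orientation of an even-dimensional manifold.
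\end{proof}

\subsection{Existence and uniqueness}

Existence is Wilson's theorem \cite{Wil26a}, which he states for a particular dense set of parameters. We give a short proof that needs only non-degeneracy.

\begin{prop}\label{existence}
For small $\e$, there are solutions $\Xi_\e$ of \eqref{SW} which converge modulo gauge to $\Xi_0$ in $C^\infty(Y)$.
\end{prop}

\begin{proof}
We solve \eqref{quadratic} at $\Xi_0$. We have $\mathcal F_\e(\Xi_0)=(0,\e y_1)$ for a fixed smooth $y_1$. Choose a smooth $x_1$ with $D_{X_0}x_1=-y_1$, and put $u_1=(\e^2x_1,0)$. For $u=u_1+u'$, the equation becomes
$$\D_\e(\Xi_0)u'=O(\e^2)-\e^{-1}\big(2q(u_1,u')+q(u',u')\big),$$
where the first term is independent of $u'$ and is $O(\e^2)$ in every $C^k$ norm.

Let $\|\cdot\|_*$ be the sum of the $L^2(Y)$ norms of all derivatives of order at most two in $\e\nabla_t$ and the fibre directions. Proposition \ref{linear} and the elliptic estimates for $\e\D_\e$ on slabs bound $\D_\e^{-1}$ uniformly in this norm. The Sobolev inequalities on slabs give
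$$\|u\|_{C^0}\leq C\e^{-1/2}\|u\|_*,\qquad\|q(u,v)\|_*\leq C\e^{-1/2}\|u\|_*\|v\|_*.$$
On a ball of radius $C'\e^2$, the equation is thus a fixed point problem with Lipschitz constant $O(\e^{1/2})$. Its solution has $\|u\|_{C^0}=O(\e^{3/2})$, so $\Xi_\e\to\Xi_0$ in $C^0$. Every limit given by Proposition \ref{convergence} is then gauge equivalent to $\Xi_0$, because the gauge transformations involved are bounded in $C^1$.
\end{proof}

\begin{prop}\label{unique}
Let $\e_n\to0$. Let $\Xi_n$ and $\Xi_n'$ be solutions for $\e_n$ which both converge to $\Xi_0$ in $C^\infty(Y)$. Then they are gauge equivalent for large $n$.
\end{prop}

\begin{proof}
We first look for a real function $h$ such that $e^{ih}\cdot\Xi_n'-\Xi_n$ satisfies \eqref{gauge} at $\Xi_n$. This equation has the form
$$(-\e_n^2\del_t^2+d^*d+|\Phi_0|^2)h=|\Phi_0|^2(h-\sin h)+v_0+v_1\cos h+v_2\sin h,$$
where the functions $v_l$ tend to zero in $C^\infty(Y)$. Use the norm $\sum_{l\leq j}|\del_t^lh|_k$, with $j$ and $k$ large. It dominates the $C^4$ norm and satisfies a product inequality, both uniformly in $\e$. By Lemma \ref{max} and induction on $j$, the operator on the left has a uniformly bounded inverse in this norm. The contraction mapping principle gives solutions $h_n\to0$ in $C^4$.

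We may therefore assume that the difference $u_n$ of the two solutions satisfies \eqref{gauge} at $\Xi_n$. It also satisfies \eqref{gauge} at the midpoint $\Xi_n''$ of the two solutions, since $\im\ip\phi\phi=0$. The equations are quadratic, so $\D_{\e_n}(\Xi_n'')u_n=0$. As $\Xi_n''\to\Xi_0$ in $C^3$, Proposition \ref{linear} gives $u_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{bound} and elliptic regularity, the family of moduli spaces over $\mathcal U\times(0,\e_0)$ is proper for each $\s$. This proves (1).

Only finitely many $\s$ have fixed points. By Proposition \ref{convergence}, the other spin$^c$ structures have no solutions once $\e$ is below a common threshold. Now suppose that $\Fix_\s(\Upsilon)$ is non-degenerate, and hence finite. Proposition \ref{existence} assigns a solution to each fixed point. For small $\e$ these solutions are inequivalent, because their limits are. If there were further solutions along a sequence $\e_n\to0$, a subsequence would converge to one of the adiabatic solutions by Proposition \ref{convergence}. This would contradict Proposition \ref{unique}. Regularity and the signs come from Proposition \ref{linear}, so (2) holds. Wilson's solutions also converge in $C^0$ to the adiabatic ones \cite[Section 6]{Wil26a}, so the two maps agree.

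Take $\mathcal U$ connected. The family of moduli spaces is proper and has no reducibles. So the signed count is constant on $\mathcal U\times(0,\e_0)$, by the cobordism argument of \cite[Section 2]{Doa19}. By Lemma \ref{transverse}, there is a parameter in $\mathcal U$, arbitrarily close to $(\p,\eta)$, whose monodromy $\Upsilon'$ is non-degenerate. Applying (2) to it shows that the count is $\Lambda_\s(\Upsilon')$. This equals $\Lambda_\s(\Upsilon)$ by the stability of the fixed point index, which proves (3).
\end{proof}

\section{Examples of multi-monopole counts}

\subsection{Genus one fibres}

The construction below is Wilson's braid construction \cite[Section 7]{Wil26a}, with the extra strands chosen so that none of them is fixed.

\begin{proof}[Proof of Theorem \ref{torus}]
Let $\p$ be $0$-admissible. Then $\N_t$ is compact and regular of dimension zero, so it is finite. If $\E_t$ had a subbundle of positive degree, then $\E_t\otimes\LL$ would have a section for every $\LL$ of degree zero. So $\E_t$ is semi-stable. By Atiyah's classification \cite{Ati57}, it is a sum of iterated self-extensions of degree zero line bundles. A non-trivial extension or a repeated summand would give sections with $\beta\alpha=0$. Hence $\E_t$ is a sum of $N$ distinct line bundles, and $\N_t$ consists of their duals.

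So $\Upsilon$ is a permutation of $N$ points. Its fixed points are non-degenerate of index $+1$, and there cannot be exactly $N-1$ of them. By Theorem \ref{main}, the stated conditions are necessary.

Conversely, take a function as in the statement, with sum $m$. Given a line bundle on $Y$ of fibre degree zero, any connection on it defines a section of the bundle of Jacobians over $S^1$. For each $\s$, choose the prescribed number of such sections. If $m\leq N-2$, add a closed curve which covers $S^1$ with degree $N-m$. The bundle of Jacobians is three-dimensional, so after a small perturbation these curves are embedded and disjoint. Their union is an $N$-fold cover $\tilde S\to S^1$.

Choose a line bundle with connection on $Y\times_{S^1}\tilde S$ which restricts to the given holomorphic line bundle on each fibre. Let $(E,B)$ be the push-forward of its dual to $Y$. Each $\E_t$ is a sum of distinct line bundles of degree zero, so this parameter is $0$-admissible. Its family of vortex moduli spaces is $\tilde S$. The fixed points of $\Upsilon$ are the $m$ chosen sections, and Theorem \ref{main} gives the prescribed counts.
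\end{proof}

\subsection{Higher genus fibres}

Wilson's other computations now also give counts of multi-monopoles. We record two of them. Let $g$ be the genus of $\Sigma$.

\begin{cor}
The following hold for sufficiently small $\e$.
\begin{enumerate}
\item Suppose that $g\geq1$, $d>2g-2$, every $\E_t$ is semi-stable of degree zero, and $1-f^*$ is invertible on $H^1(\Sigma,\R)$. Then for every $\s$ of fibre degree $d$,
$$\SW_Y(\s,g_\e,B)=\operatorname{sign}\det(1-f^*)\,N(d+1-g).$$
\item Suppose that $Y=S^1\times\Sigma$, $N=2$ and $g=2d+1\geq3$. Then every integer in $\{0,1,\dots,2^g-2,2^g\}$ is the total number of multi-monopoles of fibre degree $d$ for some $d$-admissible $\mathrm{SU}(2)$-connection. All these multi-monopoles are regular and positive.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), semi-stability forces $\beta=0$ in Definition \ref{admissible}, so the family is $d$-admissible. The right side is the value of $\Lambda_\s(\Upsilon)$ computed in \cite[Section 7.3]{Wil26a}. In (2), the space $\N_t$ has $2^g$ points, and Wilson proved that admissible loops realise all of their permutations \cite{Wil26b}. In both cases, apply Theorem \ref{main}.
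\end{proof}

\end{document}
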